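# Optimal Range Quantile and Range Next Value Queries in the Space of a Wavelet Tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gagie, Navarro and Puglisi showed that a sequence of $n$ symbols from an alphabet of size $\sigma$ can be stored in $n\log\sigma+O(n)$ bits so that *range quantile* and *range next value* queries take $O(\log\sigma)$ time. We prove that the optimal time within this space is $\Theta(1+\log\sigma/\log\log n)$, for both queries and every $2\le\sigma\le n$. More generally, any representation in $n\log\sigma+r$ bits needs $\Omega(\log\sigma/(r/n+\log w))$ probes to $w$-bit cells. We also show that a larger, but still lower-order, redundancy makes range next value queries almost quadratically faster. In particular, $n\log n+o(n\log n)$ bits suffice for orthogonal range reporting in time $\sqrt{\log n}\,(\log\log n)^{O(1)}$ per point.

## 1 Introduction

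The *wavelet tree* [16] represents a sequence $S[1,n]$ over $[0,\sigma)$ in little more than the $n\log\sigma$ bits of a plain array. (Logarithms are binary.) Gagie, Navarro and Puglisi [12] used it to answer the queries

$$
\begin{aligned}
\mathit{range\_quantile}(S,i,j,k)&=\text{the value of rank }k\text{ in the sorted multiset }S[i,j],\\
\mathit{range\_next\_value}(S,i,j,x)&=\text{the least value}\ge x\text{ occurring in }S[i,j].
\end{aligned}
$$

Their Theorems 1 and 2 give $n\log\sigma+O(n)$ bits and $O(\log u)$ time, where $u\le\min(n,\sigma)$ is the number of distinct symbols. Later solutions are faster, at the price of more space. The table compares the closest ones we know with our results.

| Query | Space in bits | Time | Source |
|---|---|---|---|
| quantile | $O(n\log n)$ | $O(1+\log k/\log\log n)$ | [7] |
| quantile | $(1+o(1))n\log\sigma+O(n)$ | $O(\log\sigma/\log\log\sigma)$ | [18] |
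| next value | $(1+o(1))n\log\sigma+O(n)$ | $O(1+\log\sigma/\log\log n)$ | [2] |
| next value | $O(n\log n)$ | $O(\log^\epsilon n)$ | [21] |
| both | $n\log\sigma+O(n)$ | $O(1+\log u/\log\log n)$ | Theorem 1 |
| next value | $(1+o(1))n\log\sigma+O(n)$ | $\sqrt{\log u}\,(\log\log n)^{O(1)}$ | Theorem 2 |
| either, $\sigma\le n$ | $n\log\sigma+r$ | $\Omega(\log\sigma/(r/n+\log\log n))$ | Theorem 3 |

Theorems 1 and 3 settle both problems in the space bound of [12]. The lower bound makes no assumption on how $S$ is encoded. Theorem 2 shows that, for next values, the same lower bound cannot hold for all representations with lower-order redundancy.

Section 2 reviews the tools we need. Section 3 gives the new algorithms and Section 4 the lower bound. Section 5 draws consequences for grids and document retrieval, and Section 6 says what remains open.

## 2 Wavelet Trees and Other Tools

Our upper bounds are for a RAM with words of $\Theta(\log n)$ bits, and $\sigma\le n^{O(1)}$. Query times are worst-case, and space includes all lookup tables. We make no claims about construction time. We assume that $n$ is large and $u\ge2$, and write $\lambda=\lceil\log\log n\rceil$. Any fixed function of $o(\log n)$ bits with a one-word result can be evaluated in constant time with a table of $n^{o(1)}$ bits.

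We use the *wavelet matrix* layout [8]. The symbols are cut into digits, most significant first. The first level lists the elements in their original order and stores their first digits. Each further level is obtained by stably sorting the previous one by its stored digits, and it stores the next digits. After any number of levels, the elements of $S[i,j]$ that begin with given digits form an interval, in which they keep their original order.

We rely on the following published results.

**(F1) Augmented B-trees** [22]. Take a complete $B$-ary tree over an array of $m$ symbols from $[0,d)$, with node labels from a set $\Phi$. A leaf's label is a function of its symbol, and every other label is a function of the children's labels. If $B\log(m+|\Phi|)=O(\log n)$, then, given the root label, the tree can be stored in $m\log d+2$ bits. A root-to-leaf descent that sees the labels of the children of each visited node takes constant time per node. Shared tables take $O(d+|\Phi|^{B+1}+B|\Phi|^B)$ words.

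**(F2) Bitmaps** [22]. A bitmap of length $N$ with $y$ ones can be stored in $\log\binom Ny+O(N/\log^2N)$ bits with constant-time $rank$ and $select$.

**(F3) Predecessors.** Among $N$ keys of $O(\log n)$ bits, predecessors can be found using $O(N)$ words, in time $O(1+\log N/\lambda)$ [11] or $O(\lambda)$ [24].

**(F4) Monotone hashing** [3]. For $n$ keys of $O(\log n)$ bits, an index of $O(n\lambda)$ bits maps each key to its rank in constant time.

**(F5) Inverting permutations** [20]. For a permutation of $[1,m]$ and an integer $\rho\ge1$, an index of $O(m+(m/\rho)\log m)$ bits computes any inverse value with $O(\rho)$ time and evaluations of the permutation.

**(F6) Inverting functions** [9]. For $\varphi:[1,N]\to[1,N]$ and $\rho\ge1$, there is an index of $(N/\rho)\log^{O(1)}N$ bits that finds a preimage of any given value, if one exists, with $\rho^3\log^{O(1)}N$ time and evaluations of $\varphi$. (For $\rho^3\ge N$ this is exhaustive search.)

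**(F7) Range minima** [10]. For an array of length $N$, an index of $O(N)$ bits locates the minimum of any interval in constant time, without reading the array.

Our first lemma is a standard reduction of the alphabet.

**Lemma 1.** *With $u\log(\sigma/u)+O(n)$ bits we can retrieve the $y$th smallest distinct value of $S$ in constant time. We can also find the rank of the least distinct value $\ge x$ in time $O(\min(\lambda,\,1+\log u/\lambda))$.*

*Proof.* An Elias–Fano representation of the distinct values gives the first operation, as in [12, Lemma 1]. If $u\le n/\log n$, we build both structures of (F3) on all the values. Otherwise we build them on every $\lceil\log n\rceil$th value and finish with a binary search. This takes time $O(\lambda)$, which in this case is $O(\log u/\lambda)$. ∎

In Section 3 we therefore assume that symbols are integers of $L=\lceil\log u\rceil$ bits. Note that $nL+u\log(\sigma/u)\le n\log\sigma+n$.

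## 3 New Algorithms

### 3.1 Range Quantile

Brodal et al. [5] answer quantile queries in $O(\log n/\log\log n)$ time with $O(n)$ words. Jørgensen and Larsen [19] proved this optimal, as a function of $n$, for $n\log^{O(1)}n$ space. Chan and Wilkinson [7] made the time adaptive to $k$. He, Munro and Zhou [18] obtained succinct space and time $O(\log\sigma/\log\log\sigma)$.

To reach $O(1+\log u/\log\log n)$ we must choose among $\log^{\Omega(1)}n$ children in constant time at every level, however long the range is. Like Brodal et al., we inspect short windows of bits of the counters. We choose a separate window for each counter, and use the windows in a blind search in the spirit of fusion trees [11].

**Lemma 2.** *Let $d$ be a power of two with $2\le d\le\log^{1/8}n$. A sequence $X[1,n]$ over $[0,d)$ can be stored in $n\log d+O(n/\log^2n)$ bits so that access, $select$, range quantile, and the counts $C_c(z)=|\{y\le z:X[y]<c\}|$ take constant time.*

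*Proof.* Let $B=\lceil\log^{1/4}n\rceil$. Cut $X$ into blocks of length $m=B^{16}$, padding the last, and into superblocks of length $M=m\lceil2^{\sqrt{\log n}}\rceil$.

Store each block with (F1), labeling each node by its vector of symbol frequencies. The trees have constant height, and $B\log|\Phi|=O(Bd\lambda)=o(\log n)$. For each block also store its root label, all counts $C_c$ at its start, and the frequency vector of the preceding part of its superblock. The last vector is packed into $O(d\log M)=o(\log n)$ bits. The redundancy is $O(nd\log n/m)=O(n/\log^2n)$. In constant time we now obtain $X[z]$, any $C_c(z)$, and the packed frequency vector of any range inside a superblock.

For $select$, write for each symbol, and within it for each block, one 1 per occurrence followed by a 0. This bitmap has $O(nd/m)$ zeros, so (F2) stores it in $O(n/\log^2n)$ bits. Its $(C_c(n)+y)$th 1 identifies the block of the $y$th occurrence of $c$. A descent in that block finds the position.

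Now consider a quantile query $(i,j,k)$. Put $Z_c=C_c(j)-C_c(i-1)$ and $f_c=Z_{c+1}-Z_c$. We seek the symbol $c^*$ with $Z_{c^*}<k\le Z_{c^*+1}$. Any candidate can be tested in constant time, and we produce two candidates in three steps.

*Step 1: approximate frequencies.* An *exponent vector* has $d$ entries from $\{\bot,0,\dots,\lfloor\log n\rfloor\}$. There are $2^{O(d\lambda)}=2^{o(\sqrt{\log n})}$ such vectors. For each run of consecutive superblocks whose length is a power of two, store the floors of the logarithms of its symbol frequencies, with $\bot$ for zero. This takes $O((n/M)\log n)$ words.

The range $[i,j]$ is the union of at most two such runs, possibly overlapping, and at most two ranges inside superblocks. Let $h$ be the entrywise maximum of their exponent vectors. Then $h_c=\bot$ exactly when $f_c=0$, and we ignore those symbols from now on. The others satisfy

$$2^{h_c}\le f_c<8\cdot2^{h_c}.$$

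*Step 2: windows.* The *window table* of a vector $Y\in\mathbb Z^d$ gives, for every exponent vector $h$, the packed vector with entries $\lfloor8Y_c/2^{h_c}\rfloor\bmod512d$. Let $i'$ and $j'$ be $i-1$ and $j$ rounded down to multiples of $M$, and let $k_0=k\bmod\lceil\sqrt n\rceil$. Then

$$k-Z_c=k_0+(k-k_0)+C_c(i')-C_c(j')+F_c,\tag{1}$$

where $F\in[-M,M]^d$ is available in packed form. Regard the five signed summands as vectors indexed by $c$. They have $O(\sqrt n+n/M+(2M+1)^d)=O(n/M)$ possible values over all queries. We store the window tables of all of them, in $n/2^{\Omega(\sqrt{\log n})}$ bits.

Let $\theta_c=(k-Z_c)/2^{h_c}$, and let $a_c$ be the sum of $\lfloor8y/2^{h_c}\rfloor$ over the five summands $y$ of (1). Then $8\theta_c-5<a_c\le8\theta_c$. Five lookups give all the $a_c$ modulo $512d$. Say that $c$ *points left* if the representative of $a_c$ in $[-256d,256d)$ is at most 0, and *points right* otherwise. We claim that

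$$\text{if }c\ne c^*\text{ and }|\theta_c|\le16d,\text{ then }c\text{ points towards }c^*.\tag{2}$$

Indeed, $|a_c|\le128d+5<256d$, so the representative is $a_c$ itself. If $c>c^*$, then $\theta_c\le0$ and $a_c\le0$. If $c<c^*$, then $k>Z_c+f_c$, so $\theta_c>1$ and $a_c>0$.

*Step 3: blind search.* Form a binary search tree on the symbols by placing the leftmost symbol with largest $h_c$ at the root and recursing on both sides. If the subtree of $c$ spans the symbols $c'$ to $c''$, put $J_c=[Z_{c'},Z_{c''+1}]$. This interval has length less than $8d\,2^{h_c}$. It contains $Z_y$ for every $y$ in the subtree, and it contains $k$ if $c^*$ is in the subtree.

Start at the root and move in the direction each node points, until the required child is missing. Every proper ancestor $c$ of $c^*$ has $|\theta_c|\le8d$, so by (2) the path passes through $c^*$.

Let $c_0$ be the last node of the path, and compute $\Delta=|k-Z_{c_0}|$ exactly. Call a node $c$ of the path *reliable* if $\Delta\le8d\,2^{h_c}$. The node $c^*$ is reliable, since $k$ and $Z_{c_0}$ both lie in $J_{c^*}$. Every reliable node satisfies

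$$|k-Z_c|\le\Delta+|Z_{c_0}-Z_c|\le16d\,2^{h_c}.$$

The nodes after $c^*$ lie on the side to which $c^*$ points. By (2), the reliable ones among them point the opposite way. Hence $c^*$ is either the last reliable node pointing left or the last reliable node pointing right.

The node $c_0$ depends only on $h$ and the directions. The two candidates depend only on these and $\lceil\log\max(1,\Delta)\rceil$. These arguments have $o(\log n)$ bits, so both computations are table lookups. ∎

**Theorem 1.** *A sequence $S[1,n]$ with $u$ distinct values from $[0,\sigma)$ can be stored in $n\log\sigma+O(n)$ bits so that access, range quantile and range next value queries take time $O(1+\log u/\log\log n)$. The frequency and the first position of the answer in the range are obtained in the same time.*

*Proof.* Use digits of $\lfloor\frac18\log\log n\rfloor$ bits, the last possibly shorter, and store each level with Lemma 2. There are $O(1+L/\lambda)$ levels, occupying $nL+o(n)$ bits in total. At any level, $rank_c(z)=C_{c+1}(z)-C_c(z)$, and the elements of $[i,j]$ with digit $c$ move to the interval

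$$[\,C_c(n)+rank_c(i-1)+1,\ C_c(n)+rank_c(j)\,].$$

For a quantile, at each level we find the $k$th smallest digit $c$ of the current interval, subtract $Z_c$ from $k$, and move to the new interval. The chosen digits spell the answer, and the length of the final interval is its frequency. We trace the first element of that interval back with $z\mapsto select_c(z-C_c(n))$. Access is the case $i=j$.

For a next value, we descend along the digits $c$ of $x$ and add up the numbers $Z_c$. Their sum $y$ counts the entries of $S[i,j]$ smaller than $x$. If $y=j-i+1$ there is no answer. Otherwise the answer is the quantile of rank $y+1$. ∎

### 3.2 Range Next Value

Nekrich and Navarro [21] answer next value queries in $O(\log^\epsilon n)$ time with $O(n)$ words. Zhou [25] obtains $O(\log\log n)$ time with $O(n\log\log n)$ words. Both rely on *ball inheritance* [6], the problem of identifying an element from its index at a given level. Fast solutions to that problem store the data several times. In succinct space, the best bound we know of is the $O(1+\log\sigma/\log\log n)$ of multiary wavelet trees [2, 4].

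We store the data once, in about $\sqrt L$ levels with digits of about $\sqrt L$ bits. The levels in between are recovered by inverting functions computed from the stored digits.

Fix an integer $\tau\ge1$, put $g=\tau\lambda$, and assume for the next two lemmas that $g\le\sqrt L$. For a sequence $X[1,n]$, let $\pi_X(z)$ be the lexicographic rank of $(X[z],z)$ among all such pairs. Thus $\pi_X$ is the permutation that stably sorts $X$.

Part (a) below combines known techniques for large alphabets [14, 17]. Function inversion, used in part (b), was applied to searching in implicit sets by Aronov et al. [1].

**Lemma 3.** *Let $X[1,n]$ have symbols of $y=O(\sqrt{\log n})$ bits, each readable in time $T\ge1$.*

*(a) For any integer $\rho\ge1$, an index of $O(n\lambda+ny/\rho)$ bits computes $\pi_X$ in time $O(T)$ and $\pi_X^{-1}$ in time $O(\rho T+\lambda)$.*

*(b) If $y\le g$, an index of $O(n/\tau)$ bits computes $\pi_X^{-1}$ in time $Tg^{O(1)}$.*

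*Proof.* Cut $X$ into chunks of length $m=2^y\lceil\log n\rceil^3$. The occurrences of one symbol in one chunk are consecutive both in the global sorted order and in the sorted order of the chunk. For each of these $O(n/\log^3n)$ groups, store its chunk and its first global and local ranks. With (F3), we convert a global rank into a chunk and a local rank in time $O(\lambda)$. This takes $O(n/\log^2n)$ bits, including pointers to the indexes of the chunks. It remains to invert the sorting permutation of a chunk.

(a) Applying (F4) to the pairs $(X[z],z)$ gives $\pi_X$. Applying it to the triples $(\text{chunk of }z,X[z],z)$ gives the local permutations. We invert those with (F5), noting that $\log m=y+O(\lambda)$.

(b) Now $\log m=O(g)$, and $z$ denotes an offset in the chunk. Cut the sorted order of the chunk into buckets of $g^2$ elements. Store the first pair $(X[z],z)$ of each bucket. A binary search then finds the bucket of any offset in time $O(T+g)$.

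For each bucket, also store a prime $p=O(g^5)$ modulo which its offsets are distinct. Such a prime exists because the product of their pairwise differences is at most $m^{g^4}$, whereas the product of the primes up to $x$ is $2^{\Omega(x)}$. So far we have used $O(m/g)$ bits per chunk.

The map $\varphi(z)=(\text{bucket of }z,\ z\bmod p)$, with $p$ the prime of that bucket, is injective into a set of size $O(mg^3)$. Extend it to a function on $[1,N]$, with $N=O(mg^3)$, by sending all extra arguments to one unused value. Apply (F6) with $\rho$ a sufficiently large constant power of $g$. The index takes $O(m/g)$ bits, and an inversion takes time $Tg^{O(1)}$.

A local rank determines its bucket. We list that bucket by inverting $\varphi$ at all $p$ residues, then sort its pairs and return the required one. ∎

Consider now the binary wavelet matrix, which we do not store. For $0\le e\le L$, let $A_e[1,n]$ list the positions of $S$ after $e$ stable sorts. It is sorted by the *key* consisting of the reversed $e$-bit prefix of the value, followed by the position. A *lookup* returns $A_e[z]$ and $S[A_e[z]]$, given $e$ and $z$.

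**Lemma 4.** *Lookups can be supported in time $\sqrt L\,g^{O(1)}$ with $nL+O(nL/\tau)$ bits.*

*Proof.* For $e<f$, let $X_{e,f}[z]$ consist of bits $e+1,\dots,f$ of $S[A_e[z]]$, reversed. Then $\pi_{X_{e,f}}$ maps the index of an element in $A_e$ to its index in $A_f$. Let $\ell=g\lceil\sqrt L/g\rceil=\Theta(\sqrt L)$. We distinguish three kinds of levels.

A *major* level is a multiple $a<L$ of $\ell$. We store $X_{a,\min(a+\ell,L)}$ as a plain array, together with Lemma 3(a) for $\rho=\tau$. The arrays take $nL$ bits in total. Their indexes take $O((L/\ell)(n\lambda+n\ell/\tau))=O(nL/\tau)$ bits. From a major level we move back to level 0 in time $O((L/\ell)(\tau+\lambda))$, which gives the position. Moving forward through all major levels then collects the value in time $O(L/\ell)$.

A *minor* level is any other multiple $e$ of $g$. Let $a$ be the preceding major level. The symbols of $X_{a,e}$ are bit fields of the array stored at $a$. We store only Lemma 3(a) for $X_{a,e}$, with $\rho=\ell$. It takes us from level $e$ to level $a$ in time $O(\ell)$. These indexes take $O((L/g)\,n\lambda)=O(nL/\tau)$ bits.

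For each remaining level $f$, let $e$ be the preceding multiple of $g$. We can read $X_{e,f}[z]$ in time $O(\ell)$ by moving to the last major level $a\le e$, whose array contains the required bits. We store Lemma 3(b) for $X_{e,f}$. It takes us from level $f$ to level $e$ in time $\ell g^{O(1)}$. These indexes also take $O(nL/\tau)$ bits in total.

Every lookup reaches a major level in at most two moves. ∎

The remaining step follows the search of Nekrich and Navarro [21], with sampled auxiliary structures.

**Theorem 2.** *For every integer $\tau\ge1$, a sequence $S[1,n]$ with $u$ distinct values from $[0,\sigma)$ can be stored in $n\log\sigma+O(n+(n\log u)/\tau)$ bits so that range next value queries take time $\sqrt{\log u}\,(\tau\log\log n)^{O(1)}$. The frequency of the answer in the range, and any specified occurrence of it, are obtained in the same time.*

*Proof.* If $g>\sqrt L$, Theorem 1 suffices. Otherwise use Lemma 4 and add two structures to each level. The first is (F3) on every $\lceil\log n\rceil^2$th key. The second is (F7) on the minimum values, and on the maximum values, of blocks of $\tau$ consecutive elements. They take $O(n/\tau)$ bits per level.

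Given an $e$-bit prefix $v$, the elements of $S[i,j]$ that begin with $v$ form an interval of $A_e$. We find its endpoints with two predecessor searches and $O(\lambda)$ lookups. We then find its minimum and maximum with $O(\tau)$ lookups, by scanning the two end blocks and the blocks indicated by (F7).

Using the maximum, we can test whether $S[i,j]$ contains a value $\ge x$ that shares its first $e$ bits with $x$. This property is monotone in $e$. If it fails for $e=0$, there is no answer. Otherwise we find the largest $e$ satisfying it with $O(\lambda)$ tests.

If $e=L$, the answer is $x$. If not, let $v$ be the $e$-bit prefix of $x$. By maximality of $e$, the next bit of $x$ is 0, and no value $\ge x$ in the range begins with $v0$. The answer is therefore the minimum value beginning with $v1$. Finally, the interval of the answer in $A_L$ lists its occurrences in order. ∎

Taking $\tau=\lambda$ gives the bound in the table.

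## 4 Lower Bounds

We work in the cell-probe model with cells of $w\ge\log n$ bits. The memory is an arbitrary function of $S$. A deterministic algorithm answers each query with at most $t$ adaptive probes.

Range next value is easy in linear space, so a near-logarithmic lower bound must exploit small redundancy. For comparison, the bound of Grønlund and Larsen [15] for ball inheritance in linear space is $\Omega(\log\log n/\log\log\log n)$. Golynski [13] bounded the redundancy of structures that support a permutation and its inverse. His tradeoff involves the product of the two query times. With $\Theta(n)$ redundant bits it yields a time bound of order at most $\sqrt{\log n}$, and it requires queries that return positions. Tradeoffs linear in $1/t$ are known for indexes that leave the sequence in plain form [17].

We borrow two ideas from Golynski: deleting memory cells, and naming a query cheaply among those that probe a given deleted cell. He relates two queries per element. We use a long chain of queries per element, shaped like the butterfly paths familiar from range searching lower bounds [23]. The next lemma shows that one can advance along such a chain in a constant expected number of moves, however its queries share cells.

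**Lemma 5.** *Let $P_0,\dots,P_m$ be fixed sequences of at most $t$ cells each. Let $D$ contain each cell independently with probability at most $1/(6t)$. The color of an index $e$ is the first cell of $P_e$ that lies in $D$, and $e$ is free if there is none. Consider the following walk.*

> *Start with $e=0$. While $e\le m$ and $e$ is not free, let $f$ be the largest index with the color of $e$, and set $e\leftarrow f+1$.*

*The expected number of iterations is at most $1/3$.*

*Proof.* We carry out the walk while revealing $D$ gradually. To *inspect* $e$ is to reveal, for each cell of $P_e$, whether it is in $D$. Let $K$ be the set of cells found to be in $D$ so far. The *apparent color* of $e$ is the first cell of $P_e$ in $K$. An index whose color belongs to $K$ has that same apparent color.

On arriving at $e\le m$, inspect it. If it has color $c$, inspect the largest index of apparent color $c$, and repeat this until the inspected index really has color $c$. That index is the required $f$. Each unsuccessful inspection adds a new cell to $K$.

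Let $N$ be the number of iterations, $I$ the number of inspections, and $\kappa$ the final size of $K$. Different iterations have different colors, so $N\le\kappa$. There are at most $N+1$ inspections on arrival, $N$ successful ones, and $\kappa$ unsuccessful ones. Thus $I\le3\kappa+1$.

An inspection reveals at most $t$ new cells. Given the past, each of them lies in $D$ with probability at most $1/(6t)$. Therefore

$$\mathbb E\kappa\le\mathbb EI/6\le(3\,\mathbb E\kappa+1)/6,$$

and so $\mathbb EN\le\mathbb E\kappa\le1/3$. ∎

For the next two lemmas let $a=\lceil2\log w\rceil$, and let $\sigma=2^L\le n$ with $L\ge a$. A *chain system* for a random sequence $S$ consists of:

1. a set $\mathcal Q$ of $nw^{O(1)}$ queries that does not depend on $S$;
2. a *hint*, which is a function of $S$ of fixed length $O(n)$ bits;
3. a set of *good* positions, depending on $S$, that omits each position with probability $O(1/w)$;
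4. for each good position $i$, a chain of queries $q_0,\dots,q_m\in\mathcal Q$, all with answer $S[i]$.

We require that in the list $i,q_0,\dots,q_m,S[i]$, each item after the first can be decoded by a fixed rule from the previous item, the hint, and $O(\log w)$ further bits.

**Lemma 6.** *Suppose $S$ has entropy $nL-O(n)$ and admits a chain system. Then any structure of $nL+r$ bits, $r\ge0$, that answers the chain queries with $t\ge1$ probes has $t=\Omega(L/(r/n+\log w))$.*

*Proof.* We may assume $t\le L$, and we cut off every query of $\mathcal Q$ after $t$ probes. Pad the memory to $s=\lceil(nL+r)/w\rceil$ cells. Given $S$, call a cell *light* if at most $2t|\mathcal Q|/s=w^{O(1)}$ queries of $\mathcal Q$ probe it. At least half the cells are light. Put each light cell in $D$ independently with probability $1/(6t)$, so that $\mathbb E|D|\ge s/(12t)$.

We encode $S$ as follows. First write the hint, an $s$-bit map of $D$, and the contents of all cells outside $D$. From these the decoder can run every query of $\mathcal Q$ until it ends or first probes $D$. It thus knows, for each cell of $D$, the list of queries that stop there. Each list has length $w^{O(1)}$.

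Next, for each position $i$, write one bit saying whether it is good. If it is not, write $S[i]$. This has expected cost $O(L/w)=O(1)$. If it is good, describe $q_0$ and follow the walk of Lemma 5 on the probe sequences of its chain. In each iteration, write the index of $q_f$ in the list that contains $q_e$, followed by the bits that lead from $q_f$ to the next item. This costs $O(\log w)$ bits per iteration.

The walk ends either at $S[i]$ itself or at a query that avoids $D$, whose answer $S[i]$ the decoder can compute. For fixed $S$ the probe sequences do not depend on $D$. By Lemma 5, the expected cost per position is $O(\log w)$.

The resulting message is self-delimiting and determines $S$. Its expected length is therefore at least the entropy of $S$:

$$nL-O(n)\le s+sw\left(1-\frac1{12t}\right)+O(n\log w).$$

We have $L\le w\le n$, so $nL\le sw\le nL+r+n$ and $s\le n+r+1$. Hence $nL/(12t)\le2r+O(n\log w)$. ∎

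**Lemma 7.** *Suppose that, for every $0\le y\le L$, the values at any two distinct positions of $S$ share their first $y$ bits with probability at most $2^{-y}$. Then $S$ admits a chain system of range next value queries, and also one of range quantile queries.*

*Proof.* For $e\le L$, partition $[1,n]$ into consecutive intervals of length $2^e$, the last possibly shorter. There are at most $2n/2^e$ of them. Let $I_e$ be the one containing position $i$. Note that $e$ and $I_e$ determine $I_{e+1}$. We regard $e$ as part of the name of each query below.

*Next value.* For $0\le e\le L-a$, let $x_e$ be $S[i]$ with all but its first $e+a$ bits set to zero. The chain asks for the next value of $x_e$ in $I_e$. Over all sequences and positions there are at most $2n2^a(L+1)$ such queries. The hint is empty.

Call $i$ good if, for every $e$, no other element of $I_e$ shares its first $e+a$ bits with $S[i]$. This fails with probability at most $(L+1)2^{-a}=O(1/w)$. For good $i$, all the answers are $S[i]$. The first query takes $a$ bits to describe, each later one takes one bit, and $x_{L-a}=S[i]$.

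*Quantile.* For $a\le e\le L$, the chain asks for the quantile in $I_e$ of rank

$$k_e=1+|\{z\in I_e:S[z]<S[i]\}|.$$

Its answer is $S[i]$, and there are at most $n(L+1)$ possible queries.

At level $e$, group the values into *classes* by their first $e-a$ bits. For each level, interval and class, the hint records how many elements of the interval lie in smaller classes. It takes at most $(L+1)^2\cdot2n/2^a=O(n)$ bits.

Call $i$ good if, for every $e$, fewer than $2^{2a}$ other elements of $I_e$ lie in the class of $S[i]$. The expected number is at most $2^a$. By Markov's inequality, $i$ fails to be good with probability at most $(L+1)2^{-a}$.

The first rank takes $a$ bits. A query at level $e$ and the hint determine the class of $S[i]$ at that level. One more bit gives its class at level $e+1$, and $2a$ more bits give the offset of $k_{e+1}$ from the recorded count. At level $L$, only $a$ bits of $S[i]$ remain unknown. ∎

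**Theorem 3.** *Let $2\le\sigma\le n$, $w\ge\log n$ and $r\ge0$. Suppose a structure represents every sequence in $[0,\sigma)^n$ with $n\log\sigma+r$ bits and answers range next value queries with $t$ probes. Then*

$$t=\Omega\left(1+\frac{\log\sigma}{r/n+\log w}\right).$$

*The same holds for range quantile queries. In both cases the queries need only return the value.*

*Proof.* Clearly $t\ge1$. Let $L=\lfloor\log\sigma\rfloor$. If $L<a$, there is nothing more to prove. Otherwise let $S$ be uniform in $[0,2^L)^n$. The structure uses at most $nL+r+n$ bits, and Lemmas 6 and 7 apply. ∎

Together with Theorem 1, this gives the exact complexity.

**Corollary 1.** *Let $w=\Theta(\log n)$ and $2\le\sigma\le n$. With $n\log\sigma+O(n)$ bits, the optimal worst-case time for range quantile, and for range next value, is $\Theta(1+\log\sigma/\log\log n)$. It is the same with $n\log\sigma+O(n\log\log n)$ bits.*

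## 5 Range Reporting and Document Listing

Consider $n$ points on an $n\times n$ grid, one per row and column. Bose et al. [4] report the $occ$ points in a rectangle in time $O((1+occ)\log n/\log\log n)$, using $n\log n+o(n\log n)$ bits. Whether that time can be improved depends on the size of the lower-order term.

**Corollary 2.** *With $n\log n+O(n\log n/\log\log n)$ bits, the points in a rectangle can be reported in sorted order in time $(1+occ)\sqrt{\log n}\,(\log\log n)^{O(1)}$. With $n\log n+O(n\log\log n)$ bits and $n$ a power of two, reporting takes worst-case time $\Omega(\log n/\log\log n)$, even when $occ=1$.*

*Proof.* View the points as a permutation $S$. For the upper bound, enumerate successive values and their positions using Theorem 2 with $\tau=\lambda$.

For the lower bound, a random permutation has entropy $n\log n-O(n)$ and satisfies the hypothesis of Lemma 7. Replace each next value query of that lemma by the rectangle $I_e\times[x_e,x_e+2^{L-e-a})$. For good $i$ it contains only the point $(i,S[i])$, so Lemma 6 applies. ∎

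As observed in [12], the documents that contain a pattern are the distinct values in a range of the document array. Suppose there are $m$ documents of total length $n$, and the range is known. Theorem 1 lists the documents in increasing order, with their term frequencies, in time $O(1+\log m/\log\log n)$ each, using $n\log m+O(n)$ bits. Theorem 2 gives time $\sqrt{\log m}\,(\log\log n)^{O(1)}$ each, using $o(n\log m)$ further bits.

## 6 Conclusions

In the space of a wavelet tree, range quantile and range next value queries have the same complexity, $\Theta(1+\log\sigma/\log\log n)$, for every $\sigma\le n$. With more redundancy they separate. For $\sigma=n$ and $(1+o(1))n\log n$ bits, next values can be found in time $\log^{1/2+o(1)}n$, whereas quantiles still need $\Omega(\log n/\log\log n)$ time [19].

We have not determined the whole tradeoff for next values. For $\sigma=n$ and redundancy $O((n\log n)/\tau)$, with $\tau\le\log n/\log\log n$, our bounds are $\Omega(\tau)$ and $\sqrt{\log n}\,(\tau\log\log n)^{O(1)}$. In particular, it remains open whether $O(\log^\epsilon n)$ time is possible in succinct space.
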